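\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hermann}[theorem]{Hermann's Theorem}
\newtheorem{extension}[theorem]{Extension Lemma}
\newtheorem{integrability}[theorem]{Integrability Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the integrability of fiberwise algebraic plane fields:\\
A one-fiber approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeghib showed that, over an open dense subset of the base, a fiberwise
algebraic plane field has a leaf wherever its brackets allow one, and that
the points of these leaves satisfying a constructible constraint have a
closed projection. His proof uses a Noetherian theorem over rings of smooth
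functions and the stratification of semi-algebraic sets. We replace both by
one lemma, proved by Euclidean division: at a generic value of the parameter,
every solution of a polynomial system extends smoothly to nearby values.
Gromov's open dense orbit theorem for connections follows.
\end{abstract}

\paragraph{Content.} In \S\ref{fields}, we state the Extension Lemma and
deduce from it the main theorem of \cite{Zeg}, that is, its Integrability
Theorem 1.2 and the version with constraints, Theorem 1.6. The lemma lets us
do the algebra in a single fiber, where the coefficients are real numbers.

In \S\ref{geometry}, we recover the application to affine connections and
compare the argument with earlier ones. The two proofs postponed in
\S\ref{fields} are given in full in \S\ref{proofs}.

Beyond calculus, we use two classical facts. By Baire's Theorem, a countable
intersection of open dense subsets of a locally compact Hausdorff space is
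dense. By Hilbert's basis Theorem, the submodule of $\R[u_1,\ldots,u_m]^r$
generated by a sequence is generated by finitely many of its terms.


\section{Plane fields and their leaves}
\label{fields}

Consider a smooth field $P$ of $d$-planes on a manifold $N$. For $z\in N$,
let $G(z)\supset P(z)$ be spanned by the values at $z$ of the vector fields
tangent to $P$ and of their iterated brackets. A {\it leaf} of $P$ (resp.\ of
$G$) is a connected submanifold $L$ with $T_zL=P(z)$ (resp.\ $G(z)$) for all
$z\in L$. Following \cite{Zeg}, put
\[
\D=\{z : z \mbox{ lies on a leaf of } P\},\qquad
\D^\infty=\{z : G(z)=P(z)\}.
\]
Brackets preserve tangency to a submanifold, so $\D\subset\D^\infty$.
Conversely, a leaf of $G$ through a point of $\D^\infty$ has dimension $d$
and its tangent spaces contain $P$, so it is a leaf of $P$. Thus
$\D=\D^\infty$ wherever $G$ has leaves. These will come from the following
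form of Frobenius' Theorem.

\begin{hermann}\label{hermann}
{\rm (\cite{Her}, proved in \S\ref{proof.hermann}.)}
Let $X_1,\ldots,X_k$ be smooth vector fields such that
\begin{equation}\label{closed}
[X_i,X_j]=\sum_{l=1}^k c_{ij}^l X_l \qquad (1\le i,j\le k)
\end{equation}
for some smooth functions $c_{ij}^l$. Then every point lies on a submanifold
whose tangent spaces are spanned by $X_1,\ldots,X_k$.
\end{hermann}

\paragraph{Fiberwise algebraic objects.} From now on, $\pi:N\to B$ is a real
vector bundle of rank $m$. Over a small coordinate domain $W\subset B$, write
its points as $z=(x,u)\in W\times\R^m$, and put
\[
A_m=C^\infty(W)[u_1,\ldots,u_m].
\]
A vector field over $W$ is {\it fiberwise algebraic} if its components belong
to $A_m$. Brackets of such fields are again fiberwise algebraic.

The plane field $P$ is fiberwise algebraic if, locally over $B$, some family
of such fields spans it at every point. A subset of $N$ is fiberwise
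algebraic if, locally over $B$, it is the common zero set of a family in
$A_m$. In both definitions the family may be infinite. A {\it fiberwise
constructible} set is a difference of two fiberwise algebraic sets. In
particular, it has the form $Z\cap O$, with $Z$ fiberwise algebraic and $O$
open.

To {\it shrink} $W$ will mean to replace it by a non-empty open subset.

\paragraph{From one fiber to its neighbors.} The rest of this section depends
on the following lemma.

\begin{extension}\label{extension}
{\rm (Proved in \S\ref{proof.extension}.)}
For every finite set $F\subset A_m$, there is an open dense set $U\subset W$
with the following property. Through each point $z\in U\times\R^m$ passes a
smooth local section $s$ of $\pi$ such that $f\circ s\equiv0$ for all
$f\in F$ with $f(z)=0$.
\end{extension}

\begin{corollary}\label{boundary}
Let $Z$ be the zero set of a finite family in $A_m$, and let
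$O\subset W\times\R^m$ be open. Then the boundary of $Y=\pi(Z\cap O)$ in $W$
is nowhere dense.
\end{corollary}

\begin{proof}
The section through a point $z\in Z\cap O$ over $U$ lies in $Z$, and it stays
in $O$ near $z$. So $Y\cap U$ is open, and its boundary is nowhere dense. The
boundary of $Y$ is contained in the union of this boundary and
$W\setminus U$.
\end{proof}

The next corollary is needed only because we allow infinite families.

\begin{corollary}\label{finite}
Given any family in $A_m$, one can shrink $W$ so that a finite subfamily has
the same zero set.
\end{corollary}

\begin{proof}
Let $Z$ be the zero set. Since $W\times\R^m$ is second countable, $Z$ is
defined by a countable subfamily $f_1,f_2,\ldots$. Put
\[
Y_k=\pi(\{f_1=\cdots=f_k=0\}\setminus Z).
\]
By Corollary \ref{boundary} and Baire's Theorem, some $x_0\in W$ lies on the
boundary of no $Y_k$. Hilbert's Theorem, applied to the polynomials
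$f_i(x_0,\cdot)$, gives a $k$ with $x_0\notin Y_k$. A whole neighborhood of
$x_0$ then misses $Y_k$.
\end{proof}

\paragraph{Existence of leaves.} The idea is to regard (\ref{closed}) as a
system of equations in the unknowns $c_{ij}^l$, to solve it in one fiber, and
to extend the solution.

\begin{integrability}\label{integrability}
{\rm (\cite[Theorem 1.2]{Zeg}.)}
If $P$ is fiberwise algebraic, there is an open dense set $U\subset B$ such
that every point of $\pi^{-1}(U)$ lies on a leaf of $G$. In particular,
$\D=\D^\infty$ over $U$.
\end{integrability}

\begin{proof}
It suffices to show that any small coordinate domain $W$ can be shrunk so
that the conclusion holds over it. The $d\times d$ minors of a fiberwise
algebraic family spanning $P$ have no common zero. By Corollary \ref{finite},
we may therefore assume that finitely many members $X_1,\ldots,X_\nu$ span
$P$. Continue this list to a sequence $X_1,X_2,\ldots$ by adding all their
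iterated brackets, so that the sequence is closed under brackets.

For integers $k$ and $\delta$, consider the equations (\ref{closed}) along
the fiber of $x$, where the $c_{ij}^l$ are unknown polynomials in $u$ of
degree at most $\delta$. Comparing coefficients of the monomials in $u$, we
get a finite system $\Sigma_{k,\delta}$ of linear equations, depending
smoothly on $x$, for the coefficients of the $c_{ij}^l$. Apply the Extension
Lemma to $\Sigma_{k,\delta}$, with these unknowns as fiber coordinates, and
call $U_{k,\delta}$ the resulting open dense set. By Baire's Theorem, there
is a point $x_0$ in all the $U_{k,\delta}$.

By Hilbert's Theorem, the $\R[u]$-module generated by all the
$X_i(x_0,\cdot)$ is generated by the first $k$ of them, for some $k\ge\nu$.
It contains each $[X_i,X_j](x_0,\cdot)$, so $\Sigma_{k,\delta}$ has a
solution at $x_0$ for some $\delta$. This solution extends smoothly to a
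neighborhood of $x_0$, and we shrink $W$ to that neighborhood.

Now (\ref{closed}) holds on all of $W\times\R^m$. The combinations of
$X_1,\ldots,X_k$ with smooth coefficients are thus closed under brackets, and
locally they include every vector field tangent to $P$. Hence
$X_1,\ldots,X_k$, which take their values in $G$, span $G$ at every point
over $W$. Theorem \ref{hermann} provides the leaves.
\end{proof}

\paragraph{Adding constraints.} We can now prove the full statement.

\begin{theorem}\label{constraints}
{\rm (\cite[Theorem 1.6]{Zeg}.)}
Let $P$ be fiberwise algebraic, and let $\cS\subset N$ be fiberwise
constructible. More generally, let $\cS=Z\cap O$, with $Z$ fiberwise
algebraic and $O$ any open set. Then there is an open dense set $U\subset B$
such that $\D\cap\cS=\D^\infty\cap\cS$ over $U$, and
$\pi(\D\cap\cS)\cap U$ is both closed and open in $U$.
\end{theorem}

\begin{proof}
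Shrink a small coordinate domain $W$ as in the preceding proof. Over it,
$\D=\D^\infty$ is the zero set of the minors of size $d+1$ of
$X_1,\ldots,X_k$. By Corollary \ref{finite}, we may assume that $Z$ too is
defined by finitely many equations. By Corollary \ref{boundary}, applied to
$\D\cap Z$ and $O$, we can shrink $W$ once more so that it is either
contained in $\pi(\D\cap\cS)$ or disjoint from it. Take for $U$ the union of
all the sets $W$ so obtained.
\end{proof}


\section{Local automorphisms of a connection}
\label{geometry}

\paragraph{The plane field of affine maps.} We recall the construction of
\cite[\S2]{Zeg}, in coordinates. Let $\nabla$ be a smooth affine connection
on a manifold $M$, with $\nabla_{\partial_i}\partial_j=\Gamma_{ij}^k\partial_k$
(repeated indices are summed). Let $N$ be the vector bundle over
$B=M\times M$ whose fiber at $(x,y)$ consists of the linear maps
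$p:T_xM\to T_yM$. Let $P$ consist of the velocities of the curves
$(x(t),y(t),p(t))$ along which $p$ is parallel and $\dot y=p\dot x$. It is
spanned by the fields
\[
X_i=\frac{\partial}{\partial x^i}+p^a_i\frac{\partial}{\partial y^a}
+\Bigl(\Gamma_{ij}^k(x)\,p^a_k-\Gamma_{bc}^a(y)\,p^b_ip^c_j\Bigr)
\frac{\partial}{\partial p^a_j},
\]
so it is fiberwise algebraic. A leaf of $P$ is locally a graph
$x\mapsto(x,\varphi(x),p(x))$. Such a graph is tangent to the $X_i$ exactly
when $p=D\varphi$ and
\[
\partial_i\partial_j\varphi^a
=\Gamma_{ij}^k\,\partial_k\varphi^a
-(\Gamma_{bc}^a\circ\varphi)\,\partial_i\varphi^b\,\partial_j\varphi^c,
\]
which says that $\varphi$ is an affine map. Let $\cS$ be the open set where
$p$ is invertible. Then $\pi(\D\cap\cS)$ is the set of pairs $(x,y)$ such
that a local diffeomorphism preserving $\nabla$ sends $x$ to $y$.

\begin{corollary}\label{gromov}
{\rm (Gromov \cite{Gro}; \cite[Corollary 2.1]{Zeg}.)}
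A dense orbit of the pseudo-group of local diffeomorphisms preserving
$\nabla$ is open.
\end{corollary}

\begin{proof}
Let $\cO$ be a dense orbit. The set $\pi(\D\cap\cS)$ contains
$\cO\times\cO$, so it is dense. It therefore contains the open set $U$ of
Theorem \ref{constraints}. Choose $x\in\cO$ such that the open set
$\{y:(x,y)\in U\}$ is non-empty. This set lies in $\cO$. Local automorphisms
carry an interior point of $\cO$ to every other point of $\cO$, so $\cO$ is
open.
\end{proof}

\subsection{Comments}

\paragraph{Comparison with the original proof.} The only earlier proof of
Theorems \ref{integrability} and \ref{constraints} known to us is Zeghib's.
We keep from it the setting, the use of Hermann's Theorem, and the deduction
of Corollary \ref{gromov}. That proof has three further ingredients:
\begin{itemize}
\item a Noetherian theorem for modules over $A_m$, obtained by reworking the
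proof of Hilbert's Theorem over rings of functions;
\item the semi-algebraicity of the set of polynomials having a real zero (an
instance of the Tarski--Seidenberg Theorem), together with the stratification
of semi-algebraic sets;
\item a reduction of constructible sets to algebraic ones, by means of an
extra variable.
\end{itemize}
Here the Extension Lemma, combined with the classical theorems of Baire and
Hilbert, replaces all three.

When $P$ is given by finitely many fields, as it is for a connection, Theorem
\ref{integrability} uses the lemma only for linear systems. That case is just
Cramer's rule, on the open dense set where the matrix and the augmented
matrix both have locally constant rank.

\paragraph{Related work.} The three operations on polynomials used in
\S\ref{proof.extension} come from Muchnik's quantifier elimination
\cite{MO}, a relative of the Cohen--H\"ormander method. We follow a single
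root, so we need no sign tables and no ordering of roots. Choosing a
polynomial of least degree, in order that its leading coefficient and its
derivative do not vanish, is familiar from Ritt's characteristic sets
\cite{Ritt}. The statement of the Extension Lemma could also be derived from
cylindrical decomposition. Our contribution is its direct proof and its use
for both halves of the theorem. The argument of \S\ref{proof.hermann} is the
usual inductive proof of Frobenius' Theorem \cite{War}; for splittings of
singular distributions, see \cite{Cer}.

Corollary \ref{gromov} has other proofs. See Benoist \cite{Ben} for rigid
structures, and Pecastaing \cite{Pec} for a short one in the setting of
Cartan geometries. They use the algebraic action of a structure group, and do
not treat general plane fields.

\paragraph{Projections that are not dense.} The Rough Structure Theorem 1.5
of \cite{Zeg} says that, for $\cS$ fiberwise constructible, $Y=\pi(\cS)$ has
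dense interior relative to its closure $C$. It is not needed above, but it
has the same proof. In Lemma \ref{extension} and its two corollaries, take
base points in $C$, require vanishing along sections only over $C$, and read
``open'', ``dense'' and ``boundary'' relative to $C$. The proofs are
unchanged, since $C$ is locally compact. They show that the boundary of $Y$
in $C$ is nowhere dense in $C$. As $Y$ is dense in $C$, the complement of
this boundary is the relative interior of $Y$.


\section{Proofs}
\label{proofs}

\subsection{Proof of Theorem \ref{hermann}}
\label{proof.hermann}

We use induction on $k$. If all the $X_i$ vanish at the given point $z$, in
particular if $k=0$, take the submanifold $\{z\}$. Otherwise, say
$X_1(z)\ne0$. Choose a coordinate box $I\times Q$ around $z=(0,q_0)$, with
coordinates $(t,q)$, in which $X_1=\partial/\partial t$. For $i\ge2$, replace
$X_i$ by $X_i-(X_it)X_1$. The module generated by the fields is unchanged, so
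relations of the form (\ref{closed}) still hold.

Every function $X_it$ is now constant, equal to $1$ for $i=1$ and to $0$
otherwise. Applying (\ref{closed}) to the function $t$ gives $c_{ij}^1=0$.
Hence $X_2,\ldots,X_k$ restrict to fields on $\{0\}\times Q$ that satisfy the
hypothesis. By induction, they span the tangent spaces of a submanifold
$L\subset Q$ through $q_0$. Moreover,
\[
\frac{\partial X_i}{\partial t}=[X_1,X_i]=\sum_{l\ge2}c_{1i}^lX_l
\qquad(i\ge2).
\]
For fixed $q$ and a linear form $\lambda$ on $T_qQ$, the functions
$t\mapsto\lambda(X_i(t,q))$, $i\ge2$, thus solve a homogeneous linear
differential system. If they all vanish for one $t$, they vanish for every
$t$. So the span of $X_2(t,q),\ldots,X_k(t,q)$ does not depend on $t$, and
$I\times L$ is the required submanifold.\hfill$\diamondsuit$

\subsection{Proof of the Extension Lemma}
\label{proof.extension}

We use induction on $m$. For $m=0$, remove from $W$ the boundaries of the
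closed sets $f^{-1}(0)$, $f\in F$. What remains is open and dense, and an
element of $F$ that vanishes at one of its points vanishes nearby.

Let $m\ge1$, and write $A_m=A_{m-1}[t]$. Degrees and coefficients will refer
to $t$, with $\deg0=-\infty$. For $g$ of degree $k\ge1$, with leading
coefficient $b$, and for $f$ of degree at least $k$, consider the polynomials
\[
g-bt^k,\qquad \partial g/\partial t,\qquad r(f,g).
\]
The last one is the remainder in a Euclidean division, fixed once and for
all,
\begin{equation}\label{division}
b^ef=qg+r(f,g),\qquad e\ge0,\quad q\in A_m,\quad \deg r(f,g)<k.
\end{equation}
Enlarge $F$ by applying these three operations repeatedly. Each output has
smaller degree than every one of its inputs. The highest degree of a new
element therefore drops at each round, and we end with a finite set $F$
closed under the operations. Let $U$ be given by the induction hypothesis,
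applied to the set of all coefficients of elements of $F$.

Let $z=(y,t_0)$ lie over $x_0\in U$, where $y\in U\times\R^{m-1}$. Let
$\sigma$ be the section through $y$ given by the induction hypothesis. Call
$f\in F$ {\it null} if all its coefficients vanish at $y$. In that case
$f(\sigma(x),t)=0$ for all $x$ and $t$. If every element of $F$ vanishing at
$z$ is null, take $s=(\sigma,t_0)$.

Otherwise, let $g\in F$ have least degree $k$ among the elements that vanish
at $z$ and are not null. Then $k\ge1$. Its leading coefficient $b$ satisfies
$b(y)\ne0$, or else $g-bt^k$ would contradict minimality. Hence
$\partial g/\partial t$ is not null, and minimality gives
$(\partial g/\partial t)(z)\ne0$. By the implicit function theorem, there is
a smooth function $\tau$ near $x_0$, with $\tau(x_0)=t_0$, such that $g$
vanishes along $s=(\sigma,\tau)$. Restrict $s$ to a neighborhood of $x_0$ on
which $b\circ\sigma$ has no zero.

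Finally, let $f\in F$ vanish at $z$. If $\deg f<k$, then $f$ is null, so
$f\circ s\equiv0$. If $\deg f\ge k$, then $r(f,g)$ vanishes at $z$ by
(\ref{division}), so it is null by minimality. The right-hand side of
(\ref{division}) then vanishes along $s$, and again
$f\circ s\equiv0$.\hfill$\diamondsuit$


\end{document}
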